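\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\uX}{\underline{X}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{Sequential Contests with Private Disclosures\\ and General Payoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{H24} showed that public disclosure of efforts raises total effort in a sequential Tullock contest. I extend this result to every transitive pattern of private observation, and to all proportional-share payoffs that satisfy one sign condition on the total rent. The condition covers Tullock contests and oligopolies with linear, exponential, logit, or constant-elasticity demand with elasticity at least one. The equilibrium is unique, and total effort strictly increases in the number of observation chains of each length. For a smooth rent function and contests of all sizes, the condition is also necessary, and it is equivalent to uniqueness of equilibrium alone. Transitivity cannot be dropped either: without it, an additional observation can lower total effort.
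\end{abstract}

\noindent\emph{JEL}: C72, C73, D43, D72, D85

\noindent\emph{Keywords}: contest design, disclosure, networks, Stackelberg competition

\section{Introduction}

Competitors rarely all see the same thing. A lobbyist knows what the firms in his own trade association have spent, but not what outsiders have spent. A laboratory follows the progress of its neighbors, but not that of distant rivals. In such contests, information does not arrive as a sequence of public announcements, and the prize often depends on how much effort is exerted.

For public announcements and a fixed prize, the effect of information is known. The Information Theorem of \citet{H24} says that total effort in a sequential Tullock contest is strictly increasing in a vector that counts players, observations, observations of observations, and so on. For other payoffs, his theorem rests on two hypotheses about endogenous objects: inverted best responses must be well-behaved, and efforts must be higher-order strategic substitutes near the equilibrium. In this paper, I ask how far the theorem extends in both respects.

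The first result is a characterization. I allow any transitive observation network, which means that a player who sees another player also sees what that player saw. I replace the two hypotheses with one condition on the primitive $\pi(X)$, the sum of payoffs at total effort $X$. In the smooth case, the condition says that total effort, written as a function of total rent, has no positive derivative of any order. The Tullock contest is the boundary case in which this function is linear. Under the condition, every contest has a unique equilibrium.

The second result is the Information Theorem in the same generality. Any additional observation that keeps the network transitive strictly raises total effort, whether it is public or private.

The third result is a converse. Fix a smooth shape for the rent function and let the size of the contest vary. Then the condition is necessary for the first two results. It is necessary even for uniqueness of equilibrium under public disclosure. In this sense higher-order strategic substitutability is not a separate hypothesis: uniqueness at all sizes already implies that information increases effort. I also show that the results do not extend to all acyclic networks, even with Tullock payoffs.

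\paragraph{Literature:}
Early work on sequential contests includes \citet{D87} and \citet{GH00}, and \citet{KK18} solved the fully sequential Tullock contest. \citet{Da90} and \citet{AE92} studied sequential oligopolies with particular demand functions.

The closest paper is \citet{H24}. The inverted best-response approach, the measures of information, and the weights $g_k$ below are his. He verifies his two hypotheses for Tullock payoffs, by locating all roots of certain polynomials, and for payoffs $x_ih(X)$ such that $g=-h/h'$ is multiply monotone. Transitive networks, and the equilibrium equation that counts their chains, come from \citet{H19}. That paper studies price setting and assumes that $g$ is decreasing and multiply monotone. In the present setting this assumption excludes Tullock contests, as well as quantity competition with constant-elasticity, exponential, or logit demand.

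My main proof deletes one player at a time and follows ratios of inverted best responses. It is modeled on the analysis of independence polynomials by \citet{S85} and \citet{SS05}. The converse writes effort as a mixture of powers. \citet{FW16} use such representations of demand to obtain tractable models, including models of supply chains.

\section{Model}\label{S:model}

Players $\cN=\{1,\dots,n\}$ arrive in order, and player $i$ chooses an effort $x_i\ge0$. He observes the efforts of a set $O_i$ of earlier players. His \emph{followers} are $F_i=\{j:i\in O_j\}$. Except in Proposition~\ref{P:trans}, the network is \emph{transitive}: $i\in O_j$ implies $O_i\subset O_j$. A contest is \emph{public} if players are divided into periods and each observes exactly the earlier periods.

Total effort is $X=X_0+\sum_ix_i$, where $X_0\ge0$ is an exogenous outside effort. The main case is $X_0=0$. Allowing $X_0>0$ makes each subgame of a public contest a public contest. Payoffs are
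\[
u_i(\bx)=\frac{x_i}{X}\,\pi(X)=x_ih(X),\qquad h(X)=\frac{\pi(X)}{X}.
\]
The \emph{rent function} $\pi:[0,\infty)\to\mathbb R$ has a unique maximizer $X_M\ge0$, vanishes at some $v>X_M$, and is negative above $v$. It is continuous on $[X_M,v]$ and smooth on $J=(X_M,v)$, where $\pi'<0$. If $X_M>0$, then $\pi'(X)\to0$ as $X\downarrow X_M$. The normalized Tullock contest has $\pi(X)=1-X$. An oligopoly with inverse demand $P$ and marginal cost $c$ has $\pi(X)=X(P(X)-c)$.

A pure strategy $\sigma_i$ maps the efforts of $O_i$ into an effort. Write $\sigma[\by_A]$ for the outcome when the players in a set $A$ choose $\by_A$ and all others follow $\sigma$. A profile $\sigma$ is an \emph{equilibrium} if, for every $i$ and every $\by_{O_i}$, the effort $\sigma_i(\by_{O_i})$ maximizes $u_i(\sigma[\by_{O_i},x_i])$ over $x_i\ge0$. Each player thus expects those he does not observe to follow their strategies. This is natural under transitivity, because the players he observes have no information to signal to him. In public contests the definition is that of pure subgame-perfect equilibrium.\footnote{If $X=0$, one player without followers receives $\pi(0)$ and the others receive zero. As in \citet{SZ90}, his identity is determined together with the equilibrium, and uniqueness refers to strategies. Some such rule is needed when $X_M=0$, since a lone last mover who sees only zeros would otherwise have no best response.}

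The condition on payoffs uses the following function and operator on $J$:
\[
\mu=-\frac1{\pi'},\qquad \delta=\frac{\pi}{\pi'}\frac{d}{dX}=\frac{d}{d\log\pi}.
\]
Here $\mu$ is the reduction in total effort needed to raise the rent by one unit.

\begin{assumption}[Absolute monotonicity]\label{A:main}
$\delta^k\mu\ge0$ on $J$ for every $k\ge1$.
\end{assumption}

The assumption holds whenever $v-X$ is a power series in $\pi$ with nonnegative coefficients. In the Tullock contest $\mu\equiv1$. The next result gives ways to check the assumption without inverting $\pi$. Recall that $u$ is completely monotone if $(-1)^ku^{(k)}\ge0$ for all $k\ge0$.

\begin{proposition}[Payoffs Covered]\label{P:examples}
Each of the following properties on $J$ implies Assumption~\ref{A:main}.
\begin{enumerate}
\item $-\pi''$ is completely monotone.
\item Writing $1/X=H(p)$ with $p=h(X)$, we have $(p\,\frac d{dp})^kH'(p)\ge0$ for all $k\ge0$.
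\item $g=-h/h'$ is completely monotone and $g'\le-1$.
\end{enumerate}
\end{proposition}

Part 1 covers lottery contests whose prize $V(X)$ grows with effort, as in \citet{C96}, whenever $V'$ is completely monotone. It also covers linear demand, exponential demand ($h=-\log X$), and constant-elasticity demand with elasticity at least one. Part 2 covers logit demand, $h=1-X^\alpha$ for $\alpha>0$, and $h=(1/X-1)^{1/\alpha}$ for $\alpha\ge1$. In the constant-elasticity family and in the last family, these are all the parameter values at which the rent is bounded above.

Part 3 is the completely monotone class of \citet{H24}, apart from the requirement $g'\le-1$. This requirement is automatic if $h$ is smooth at $v$ with $h'(v)<0$, because then $g'(v)=-1$.

\section{Example}

Take Tullock payoffs and four players. Players 1, 2, and 3 move in sequence, each observing his predecessors. Player 4 neither observes nor is observed. The inverted best-response approach expresses each first-order condition through total effort:
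\[
x_3=x_4=X(1-X),\qquad x_2=2X\cdot X(1-X),\qquad x_1=(6X^2-2X)\cdot X(1-X).
\]
Adding up gives $6X^3-6X^2+2X-1=0$, that is, $(3X-1)^3=7/2$. Hence $X^*\approx0.839$.

The example shows two obstacles to a general proof. First, the cubic has two nonreal roots, while the known argument for public contests depends on all roots being real and interlacing. Second, the game has no proper subgames, so equilibrium strategies cannot be built by ordinary backward induction.

\section{Characterization}

Two players are \emph{linked} if one observes the other. A \emph{chain} is a set of pairwise linked players. For $U\subset\cN$, let $S_k(U)$ be the number of $k$-player chains in $U$. The vector $\bS=(S_k(\cN))_{k\ge1}$ measures the information in the contest. For public contests it is the vector used by \citet{H24}. On $J$, define
\[
g=-\frac h{h'},\qquad D=-g\,\frac d{dX},\qquad g_1=g,\qquad g_{k+1}=Dg_k,
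\]
and the \emph{inverted best response} of a set $U$,
\begin{equation}\label{E:f}
f_U(X)=X-\sum_{k\ge1}S_k(U)\,g_k(X).
\end{equation}

\begin{theorem}[Characterization Theorem]\label{T:char}
Under Assumption~\ref{A:main}, every contest has a unique equilibrium. If $n\ge2$ and $X_0<v$, total effort $X^*$ is the highest solution of $f_{\cN}(X)=X_0$ in $J$, and player $i$ exerts $x_i^*=g(X^*)f_{F_i}'(X^*)>0$.
\end{theorem}

All proofs are in the appendix. To overcome the first obstacle, I show that for $V\subset U$ the ratio $f_V/f_U$ inherits the sign condition in Assumption~\ref{A:main} above the highest root of $f_U$. This gives the monotonicity needed for global optimality without locating the other roots. To overcome the second, I construct strategies by induction on the number of deviating players.

\section{Information and Effort}

Write $\widehat\bS>\bS$ if $\widehat S_k\ge S_k$ for all $k$, with at least one strict inequality.

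\begin{theorem}[Information Theorem]\label{T:info}
Let Assumption~\ref{A:main} hold and let $X_0<v$. Take two contests that differ only in their networks, the second having at least three players. If $\widehat\bS>\bS$, then $\hX^*>X^*$.
\end{theorem}

The weights $g_k$ need not be positive throughout $J$. The proof shows that $g_k$ is positive above the total effort of the fully sequential $k$-player contest, and that any contest containing a $k$-player chain reaches at least this total. So each weight has the right sign wherever it is used. The two-player case must be excluded, because the simultaneous and sequential two-player Tullock contests have the same outcome.

\begin{corollary}[Implications of the Information Theorem]\label{C:info}
Let Assumption~\ref{A:main} hold, $X_0<v$, and $n\ge3$.
\begin{enumerate}
\item Adding players or observations strictly raises total effort, provided the network stays transitive.
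\item Total effort depends only on which pairs are linked. In particular, it is unchanged when the order of moves and all observations are reversed.
\item Among $n$-player contests, the simultaneous contest is the only minimizer of total effort, and the fully sequential contest is the only maximizer.
\item Among $n$-player contests with no chain of more than $T\le n$ players, total effort is maximized by a public contest with $T$ periods whose sizes differ by at most one.
\end{enumerate}
\end{corollary}

A designer who wants high effort therefore gains nothing from transitive private disclosure, even when the number of rounds is limited.

\section{Earlier-Mover Advantage}

Payoffs are proportional to efforts, and a player's effort is determined by the set of his followers. The advantage of moving early therefore takes the following form.

\begin{proposition}[Earlier-Mover Advantage]\label{P:early}
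Let Assumption~\ref{A:main} hold, $X_0<v$, and $n\ge3$. If $F_j\subsetneq F_i$, and in particular if $j$ observes $i$, then $i$ has strictly higher effort and payoff than $j$.
\end{proposition}

\section{Necessity of the Assumptions}

\subsection{Payoffs}

A Tullock contest with prize $v$ has rent $v-X$. More generally, write the rent as $\pi(X)=\rho(v-X)$, where $v$ is the \emph{size} of the contest and $\rho$ is its \emph{shape}.

Call $\rho:\mathbb R\to\mathbb R$ a \emph{regular shape} if $\rho(0)=0$, $\rho<0$ on $(-\infty,0)$, and $\rho$ is smooth with $\rho'>0$ on $[0,z_M)$ for some $z_M\in(0,\infty]$. If $z_M$ is finite, I also require that it is the unique maximizer of $\rho$, that $\rho$ is continuous there, and that $\rho'(z)\to0$ as $z\uparrow z_M$. A regular shape defines a rent function for every size $v>0$.

\begin{theorem}[Converse Theorem]\label{T:conv}
For a regular shape $\rho$, the following are equivalent.
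\begin{enumerate}
\item The inverse of $\rho$ on $[0,z_M)$ is a power series with nonnegative coefficients.
\item Assumption~\ref{A:main} holds for every size.
\item The conclusions of Theorems~\ref{T:char} and~\ref{T:info} hold for every size.
\item For every size and every outside effort, every public contest has a unique equilibrium.
\end{enumerate}
\end{theorem}

The main step is that 4 implies 1. When the size is large, many players can compete and still leave a given amount of rent. With $k$ crowded periods, the response of total effort to outside effort is governed by a derivative of order $k+1$. Uniqueness forces this derivative to have the required sign.

\subsection{Transitivity}

The definition of equilibrium makes sense without transitivity, so one may ask whether the theorems hold for all acyclic networks. They do not.

Let $X_0=0$. There are $\ell$ leaders who observe nobody, followed by players $a$, $b$, and $c$. In network $G$, players $a$ and $c$ observe all leaders, and $c$ also observes $b$. This network is transitive. Network $G'$ adds one observation: $b$ observes $a$.

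\begin{proposition}[Intransitive Observation]\label{P:trans}\leavevmode
\begin{enumerate}
\item With Tullock payoffs and all sufficiently large $\ell$, every equilibrium of $G'$ has strictly lower total effort than the equilibrium of $G$.
\item With $h(X)=1-X$ and $\ell=2$, total effort in $G$ is $10/11$, and $G'$ has an equilibrium with total effort $9/10$.
\end{enumerate}
\end{proposition}

In $G$, a leader who raises his effort discourages both $a$ and $c$. In $G'$, player $b$ sees $a$ retreat without seeing why, and he fills the gap. Discouraging $a$ becomes useless, so every leader exerts less effort. Part 1 does not assert that an equilibrium of $G'$ exists. Whether or not one does, Theorems~\ref{T:char} and~\ref{T:info} cannot both extend to $G'$.

\section{Discussion}

Information raises total effort on every transitive network and for a class of payoffs described by one condition. Among regular shapes, this class is exactly the one for which the results hold at all sizes. At a single fixed size I prove only that the condition is sufficient.

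The analysis keeps three features of the original model: players are identical, payoffs are linear in own effort given the total, and strategies are pure. The proofs use the linearity of the recursion for $f_U$, which is lost under strictly convex costs. I leave that case open.

\appendix
\section{Proofs}

I write $U-i$ and $U+i$ for removing and adding a player. Assumption~\ref{A:main} is maintained in Sections~\ref{A:well}--\ref{A:info}. Define $m=\pi\mu/X$ on $J$. Then $\delta\pi=\pi$, $\delta X=-mX$, and $\delta\log h=1+m$, so $h'<0$. Since $Dh=h$,
\begin{equation}\label{E:basic}
D=\frac{\delta}{1+m},\qquad g=\frac{mX}{1+m},\qquad X-g=\frac X{1+m},\qquad D(hu)=h\,(u+Du).
\end{equation}
These identities do not use Assumption~\ref{A:main}.

\subsection{Proof that Inverted Best Responses Are Well-Behaved}\label{A:well}

On an interval $(\beta,v)\subset J$, let $\cA$ be the set of smooth functions $u$ with $\delta^ku\ge0$ for all $k\ge0$, and let $\cB=\{\pi u:u\in\cA\}$. Members of $\cA$ are nonnegative and nonincreasing in $X$.

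\begin{lemma}\label{L:cone}\leavevmode
\begin{enumerate}
\item $\cA$ is closed under sums, products, and $\delta$. Also $\cB\subset\cA$, $\cA\cB\subset\cB$, and $1+\cB$ is closed under products.
\item If $u\in\cB$, then $\delta u-u\in\cB$ and $\delta u\in\cB$. Moreover, $u\to0$ at $v$, and $u'<0$ wherever $u>0$.
\item If $w\in\cA$ and $w<1$, then $1/(1-w)\in\cA$. If also $w\in\cB$, then $1/(1-w)\in1+\cB$.
\item $m\in\cB$, and $m\to\infty$ as $X\downarrow X_M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from the product rule and $\pi\in\cA$. For part 2, $\delta u-u=\pi\,\delta(u/\pi)\in\cB$. In particular $\delta u\ge u$, which gives the sign of $u'$. The function $u/\pi$ is bounded near $v$, so $u\to0$. For part 3, $y=1/(1-w)$ satisfies $\delta y=y^2\delta w$, so all $\delta^ky$ are nonnegative by induction. Also $y=1+wy$.

For part 4, $\delta(v-X)=\pi\mu\in\cA$, so $1-X/v\in\cA$. Part 3 gives $1/X\in\cA$, and hence $m\in\cB$. If $X_M>0$, then $\mu\to\infty$ at $X_M$. If $X_M=0$, then $1/X\to\infty$, while $\pi\mu$ is positive and nonincreasing.
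\end{proof}

Let $\uX_U$ be the smallest number in $[X_M,v)$ such that $f_U>0$ on $(\uX_U,v)$. It exists by the first claim below.

\begin{proposition}\label{P:well}
For every set of players $U$, $f_U\to v$ as $X\to v$, and the following hold.
\begin{enumerate}
\item If $V\subset U$, then $\uX_V\le\uX_U$, and $f_V/f_U\in1+\cB$ on $(\uX_U,v)$.
\item $f_U'>0$ on $[\uX_U,v)\cap J$.
\item $f_U<0$ on $[\beta,\uX_U)\cap J$ in each of two cases:
\begin{enumerate}
\item $i\in U$ is linked to all other members of $U$, and $\beta=\uX_{U-i}$;
\item $i,j\in U$ are distinct and not linked, and $\beta=\max\{\uX_{U-i},\uX_{U-j}\}$.
\end{enumerate}
\item If $\emptyset\ne V\subsetneq U$, then $\uX_V<\uX_U$. If $U\neq\emptyset$, then $f_U\to0$ as $X\downarrow\uX_U$.
\end{enumerate}
\end{proposition}

\begin{proof}
I prove the limit at $v$ and parts 1--3 by induction on $|U|$. They are clear for $f_\emptyset=X$.

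\emph{Step 1: deleting a player.} For $i\in U$, let $L_i$ be the set of members of $U-i$ linked to $i$. The chains that contain $i$ consist of $i$ and a possibly empty chain in $L_i$. Therefore
\begin{equation}\label{E:del}
f_U=f_{U-i}+Df_{L_i}=f_{U-i}-gf_{L_i}'.
\end{equation}
By induction, $f_{L_i}=X/r$ near $v$ for some $r\in1+\cB$. Since $\delta X$ and $\delta r$ vanish at $v$, so does $Df_{L_i}$. Thus $f_U\to v$.

Suppose that $\uX_{U-i}>X_M$. At this point $f_{U-i}=0$, and $f_{L_i}'>0$ by induction. Hence
\begin{equation}\label{E:strict}
\uX_{U-i}>X_M\quad\Longrightarrow\quad f_U(\uX_{U-i})<0\ \text{ and }\ \uX_U>\uX_{U-i}.
\end{equation}
In all cases $\uX_U\ge\uX_{U-i}$.

\emph{Step 2: a factorization.} I claim that in both cases (a) and (b),
\begin{equation}\label{E:factor}
f_U=f_{U-i}\,\frac{1-w}{1+q}\quad\text{on }(\beta,v),\qquad\text{for some }q,w\in\cB.
\end{equation}

In case (a), $L_i=U-i$. Let $r=X/f_{U-i}\in1+\cB$, so that $hf_{U-i}=\pi/r$. By \eqref{E:basic} and \eqref{E:del},
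\[
hf_U=D(hf_{U-i})=\frac{\delta(\pi/r)}{1+m}=hf_{U-i}\,\frac{r-\delta r}{(1+m)r}.
\]
By Lemma~\ref{L:cone}, this is \eqref{E:factor} with
\begin{equation}\label{E:casea}
1+q=(1+m)r,\qquad w=\delta(r-1)-(r-1).
\end{equation}

In case (b), $L_i+i\subset U-j$. Applying \eqref{E:del} to $L_i+i$ gives $gf_{L_i}'=f_{L_i}-f_{L_i+i}$. By induction,
\[
q:=\frac{gf_{L_i}'}{f_{U-j}}=\left(\frac{f_{L_i}}{f_{L_i+i}}-1\right)\frac{f_{L_i+i}}{f_{U-j}}\in\cB.
\]
Symmetrically, $\tilde q:=gf_{L_j}'/f_{U-i}\in\cB$. Equation \eqref{E:del} for $i$ and for $j$ now reads
\[
f_{U-i}=f_U+qf_{U-j},\qquad f_{U-j}=f_U+\tilde qf_{U-i}.
\]
Eliminating $f_{U-j}$ gives \eqref{E:factor} with $w=q\tilde q$.

\emph{Step 3: closing the induction.} Every $i\in U$ falls under (a), or under (b) for some $j$. By Step 1, $\beta\le\uX_U$. On $(\uX_U,v)$ we have $w<1$, so $f_{U-i}/f_U=(1+q)/(1-w)\in1+\cB$. For $V\subsetneq U$, choose $i\in U\setminus V$ and multiply by $f_V/f_{U-i}$. This proves part 1.

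Taking $V=\emptyset$ shows that $f_U/X$ is positive and nondecreasing on $(\uX_U,v)$, so $f_U'>0$ there. If $\uX_U=X_M$, nothing remains of parts 2 and 3. Otherwise $\uX_U>\beta$ by \eqref{E:strict}, and $w(\uX_U)=1$. Then $w'(\uX_U)<0$, so $f_U'(\uX_U)>0$. Also $w>1$ on $(\beta,\uX_U)$, so $f_U<0$ there. If $\beta\in J$, then $f_U(\beta)<0$ by \eqref{E:strict}.

\emph{Step 4: part 4.} If $|U|=1$, then $f_U=X/(1+m)$. So $\uX_U=X_M$, and $f_U\to0$ there. Let $|U|=2$. In case (b), $q=\tilde q=m$ and $w=m^2$. In case (a), $r=1+m$ and
\[
w=\delta m-m=m^2+\pi\,\delta\mu/X\ge m^2.
\]
In both cases $w>1$ near $X_M$, so $\uX_U>X_M$. By part 1, the same holds whenever $|U|\ge2$, and then $\uX_U$ is a root of $f_U$. Together with \eqref{E:strict}, this gives the strict inequalities.
\end{proof}

\subsection{Proof of the Characterization Theorem (Theorem~\ref{T:char})}

Set $f_U(X)=X$ for $X\ge v$, and $f_{\{i\}}(X_M)=0$. For $U\ne\emptyset$, Proposition~\ref{P:well} shows that $f_U$ is an increasing bijection from $[\uX_U,\infty)$ to $[0,\infty)$. Let $R_U$ be its inverse, and let $R_\emptyset(Y)=Y$.

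Define $\phi_i=f_{F_i}-f_{F_i+i}$. It equals $gf_{F_i}'$ on $J$, vanishes from $v$ on, and is nonnegative on $[\uX_{F_i+i},\infty)$. Call $U$ \emph{closed} if it contains the followers of each of its members. By transitivity, $F_i$ and $F_i+i$ are closed. Sorting chains by their first player gives
\begin{equation}\label{E:sum}
f_U(X)=X-\sum_{i\in U}\phi_i(X)\qquad\text{for closed }U.
\end{equation}
The proof consists of three lemmas. The first solves one player's problem, the second gives necessary conditions, and the third constructs the strategies.

\begin{lemma}\label{L:br}
Let $Y\ge0$, and suppose that effort $x$ by player $i$ leads to the total $R_{F_i}(Y+x)$. Then his unique optimal effort is $\phi_i(X)$ with $X=R_{F_i+i}(Y)$, and it leads to the total $X$. The only exception is when $F_i=\emptyset$, $Y=X_M=0$, and $i$ is not the player who receives $\pi(0)$. Then he has no optimal effort.
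\end{lemma}

\begin{proof}
If $Y\ge v$, every positive effort gives a negative payoff. If $F_i=\emptyset$ and $Y=0$, effort $x>0$ gives $\pi(x)$, and the claim is immediate.

In the remaining cases, the player chooses a total $X\ge R_{F_i}(Y)$ and receives $\psi(X)=(f_{F_i}(X)-Y)h(X)$. Zero effort gives zero, and totals above $v$ give less. Totals below $X_M$ are available only if $F_i=\emptyset$. They are worse than $X_M$, because then $\psi(X)=(1-Y/X)\pi(X)$. On $(\uX_{F_i},v)$,
\[
\psi'=h'\cdot(f_{F_i}-gf_{F_i}'-Y)=h'\cdot(f_{F_i+i}-Y).
\]
By parts 2 and 3(a) of Proposition~\ref{P:well}, this is positive below $R_{F_i+i}(Y)$ and negative above it. That total is reached with the effort $f_{F_i}-Y=\phi_i>0$.
\end{proof}

Given $\sigma$, say that $i$ is \emph{informed} at a profile $\bx$ if every player outside $O_i$, including $i$, follows $\sigma$ at $\bx$.

\begin{lemma}\label{L:nec}
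Let $\sigma$ be an equilibrium, and let $U$ be a closed set of players who are informed at $\bx$. Let $X$ be the total at $\bx$, and $Y=X-\sum_{i\in U}x_i$. Then $X=R_U(Y)$, and $x_i=\phi_i(X)$ for all $i\in U$.
\end{lemma}

\begin{proof}
I use induction on $|U|$, the empty case being trivial. Suppose that $i\in U$ changes his effort. By transitivity, players outside $F_i+i$ observe nobody in $F_i+i$, so their efforts stay the same. All members of $F_i$ are informed at the new profile, because they observe $O_i+i$. By induction, the new total is given by $R_{F_i}$. Lemma~\ref{L:br} therefore yields $x_i=\phi_i(X)$ and $X\ge\uX_{F_i+i}$.

If $U=F_i+i$ for some $i$, the claim follows from \eqref{E:sum}. Otherwise two members $i,j$ of $U$ observe nobody in $U$. They are not linked, and $U-i$ and $U-j$ are closed. By induction, $X\ge\max\{\uX_{U-i},\uX_{U-j}\}$.

If $X>X_M$, then $f_U(X)=Y\ge0$ by \eqref{E:sum}. Part 3(b) of Proposition~\ref{P:well} gives $X\ge\uX_U$, so $X=R_U(Y)$.

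If $X=X_M$, part 4 forces $U=\{i,j\}$, and each of the two exerts $\phi_i(X_M)=X_M$. This requires $X_M=0$. By Lemma~\ref{L:br}, both would then have to receive $\pi(0)$, which is impossible.
\end{proof}

For $A\subset\cN$, let $I(A)=\{k:A\subset O_k\}$. This set is closed and disjoint from $A$. Given $\by_A$, define a profile $\bz^A$ by induction on $|A|$, using the restrictions of $\by_A$ for subsets of $A$:
\begin{equation}\label{E:z}
z_k^A=\begin{cases}
y_k & k\in A,\\
z_k^{A\cap O_k} & k\notin A\cup I(A),\\
\phi_k(X^A) & k\in I(A),
\end{cases}
\qquad X^A=R_{I(A)}\Big(X_0+\sum_{k\notin I(A)}z_k^A\Big).
\end{equation}
In the second line, $A\cap O_k$ is a proper subset of $A$. By \eqref{E:sum}, the total at $\bz^A$ is $X^A$. Two properties follow directly:
\begin{align}
z_k^A&=z_k^{A\cap O_k}&&\text{for all }k\notin A,\label{E:local}\\
X^A&=R_U\Big(X^A-\sum_{k\in U}z_k^A\Big)&&\text{for all closed }U\subset I(A).\label{E:sub}
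\end{align}
For nonempty $U$, the second uses \eqref{E:sum} and $X^A\ge\uX_{I(A)}\ge\uX_U$.

\begin{lemma}\label{L:construct}
Let $\sigma_k(\by_{O_k})=z_k^{O_k}$ for all $k$. Then $\sigma[\by_A]=\bz^A$ for all $A$ and $\by_A$.
\end{lemma}

\begin{proof}
I first show, by induction on $|A|$, that if $i\notin A$ and $y_i=z_i^A$, then $\bz^{A+i}=\bz^A$. The two profiles agree on $A+i$. Take $k$ outside $A+i$ and outside $I(A+i)$.

If $i\notin O_k$, they agree at $k$ by \eqref{E:local}. If $i\in O_k$, then $B=A\cap O_k$ is a proper subset of $A$. Transitivity gives $B\cap O_i=A\cap O_i$, so $z_i^B=z_i^A=y_i$ by \eqref{E:local}. By induction, $z_k^{A+i}=z_k^{B+i}=z_k^B=z_k^A$.

The profiles thus agree outside $I(A+i)$. Equation \eqref{E:sub} with $U=I(A+i)$ gives $X^{A+i}=X^A$, so they agree everywhere.

Now take $k\notin A$, and add the members of $O_k$ to $A$ one at a time, with their efforts in $\bz^A$. The profile does not change. Hence $z_k^A=z_k^{A\cup O_k}=z_k^{O_k}=\sigma_k(\bz^A_{O_k})$.
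\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:char}]
\emph{Uniqueness.} Let $\sigma$ be any equilibrium. By transitivity, the effort of $k\notin A$ in $\sigma[\by_A]$ equals his effort in $\sigma[\by_{A\cap O_k}]$. All members of $I(A)$ are informed at $\sigma[\by_A]$. By Lemma~\ref{L:nec}, these outcomes satisfy the recursion \eqref{E:z}. So $\sigma$ is the profile in Lemma~\ref{L:construct}.

\emph{Existence.} Take that profile, a player $i$, and a history $\by_A$ with $A=O_i$. If he exerts $x$, the outcome is $\bz^{A+i}$ with $y_i=x$. We have $I(A+i)=F_i$, and by \eqref{E:local} the efforts outside $F_i+i$ are as in $\bz^A$. So the total is $R_{F_i}(Y+x)$, where $Y=X^A-\sum_{k\in F_i+i}z_k^A$. By \eqref{E:sub}, $R_{F_i+i}(Y)=X^A$. Lemma~\ref{L:br} shows that $\phi_i(X^A)=\sigma_i(\by_A)$ is optimal, unless its exception applies.

The exception can arise only if $X_0=0$ and $i$ is a player without followers who is informed at the zero profile. There is at most one such player. Indeed, if $i$ and $j$ were two, the zero profile would equal $\bz^A$ for $A=O_i\cap O_j$, whereas $X^A\ge\uX_{\{i,j\}}>0$. Assigning $\pi(0)$ to this player, if he exists, removes the exception.

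The formulas in the theorem are \eqref{E:z} with $A=\emptyset$.
\end{proof}

\subsection{Proof of the Information Theorem (Theorem~\ref{T:info}) and Its Implications}\label{A:info}

Let $c_k=(1+D)^kX$ be the function $f_U$ of a $k$-player chain $U$, and let $Z_k=\uX_U$.

\begin{lemma}[Higher-order strategic substitutes]\label{L:gk}
$g_k>0$ on $(Z_k,v)$ for every $k\ge1$.
\end{lemma}

\begin{proof}
I show that $g_k=h\mu_kc_k$ on $(Z_k,v)$ for some strictly positive $\mu_k\in\cA$. By \eqref{E:basic}, this holds for $k=1$ with $\mu_1=\mu$. If it holds for $k$, then on $(Z_{k+1},v)$,
\[
g_{k+1}=D(h\mu_kc_k)=h\,(\mu_kc_{k+1}+c_kD\mu_k).
\]
By \eqref{E:factor} and \eqref{E:casea}, $c_k/c_{k+1}=(1+m)r/(1-w)$ with $r/(1-w)\in\cA$. Since $(1+m)D=\delta$, the claim holds for $k+1$ with
\[
\mu_{k+1}=\mu_k+\frac r{1-w}\,\delta\mu_k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:info}]
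Let $f$ and $\widehat f$ be the inverted best responses of the two contests, and let $\widehat n\ge3$ be the number of players in the second. By \eqref{E:f},
\[
f-\widehat f=\sum_k(\widehat S_k-S_k)\,g_k.
\]
If $\widehat S_k>S_k$, the second contest contains a $k$-player chain. By Proposition~\ref{P:well}, $Z_k\le\hX^*$, with strict inequality if $k<\widehat n$. By Lemma~\ref{L:gk} and continuity, $g_k\ge0$ on $[\hX^*,v)$, with strict inequality if $k<\widehat n$.

Some $k<\widehat n$ has $\widehat S_k>S_k$. Otherwise the vectors would differ only at $k=\widehat n$, so the second contest would be a chain. The first would have the same numbers of players and links, so it would be a chain too, and the vectors would be equal.

Hence $f>\widehat f\ge X_0$ on $[\hX^*,v)$, which implies $X^*<\hX^*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:info}]
Adding players or links destroys no chain and raises $S_1$ or $S_2$. This gives parts 1 and 3. Part 2 holds because $\bS$ depends only on the links.

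For part 4, assign player $i$ to period $t$ if the longest chain ending at $i$ has $t$ players. The resulting public contest has at most $T$ periods and contains all the original links. If two of the $T$ period sizes, possibly zero, differ by at least two, move a player from the larger period to the smaller. Their sum is unchanged and their product rises, so $\bS$ rises.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:early}]
By Theorem~\ref{T:char} and \eqref{E:f},
\[
x_i^*-x_j^*=\sum_{k\ge1}\big[S_k(F_i)-S_k(F_j)\big]\,g_{k+1}(X^*).
\]
Each bracket is nonnegative. If it is positive, the contest contains a chain of $k+1$ players, so $g_{k+1}(X^*)\ge0$. The first bracket is positive, and $g_2(X^*)>0$ because $n\ge3$ implies $X^*>Z_2$. Payoffs are efforts multiplied by $h(X^*)>0$.
\end{proof}

\subsection{Proof that Standard Payoffs Are Covered (Proposition~\ref{P:examples})}

In each part I list nonnegative functions such that the relevant derivative of each is a polynomial in the list with nonnegative coefficients. All repeated derivatives of such polynomials are then nonnegative.

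\begin{enumerate}
\item Use $\pi$, $\mu$, and $q_k=(-1)^{k+1}\pi^{(k)}$ for $k\ge2$. We have $\delta\pi=\pi$, $\delta\mu=\pi\mu^3q_2$, and $\delta q_k=\pi\mu q_{k+1}$.

\item Here $D=p\,\frac d{dp}$ and $\pi=p/H$. Since $\pi$ rises with $p$ on $J$, the function $K=1/(H-pH')$ is positive. Direct computation gives $\delta=HK\,D$ and $\mu=H'K$. Use $p$, $H$, $K$, and $D^kH'$ for $k\ge0$. We have $Dp=p$, $DH=pH'$, and $DK=pK^2\,DH'$.

\item Use $g/p$, $1/X$, $g$, $-g'-1$, and $(-1)^kg^{(k)}$ for $k\ge2$. We have $D(g/p)=(g/p)(-g'-1)$ and $D(1/X)=g/X^2$. The remaining derivatives follow from $D[(-1)^kg^{(k)}]=g\,(-1)^{k+1}g^{(k+1)}$. Since $H'=(g/p)/X^2$, part 2 applies.\qed
\end{enumerate}

\subsection{Proof of the Converse Theorem (Theorem~\ref{T:conv})}

If $v-X=\sum_{k\ge1}b_k\pi^k$ with $b_k\ge0$, then $\delta^j\mu=\sum_kk(k-1)^jb_k\pi^{k-1}\ge0$. So 1 implies 2. Theorems~\ref{T:char} and~\ref{T:info} show that 2 implies 3, and 3 contains 4. It remains to show that 4 implies 1.

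\emph{Step 1: uniqueness implies monotonicity.} Fix $v$. A public contest $(n_1,\dots,n_T)$ has $f=\prod_t(1+n_tD)X$. I claim that for $T\ge1$ there is $\beta\ge X_M$ such that $f$ is an increasing bijection from $(\beta,v)$ to $(0,v)$, and that its inverse $R$ gives equilibrium total effort as a function of outside effort $Y\in(0,v)$.

Take a contest with this property, or the empty contest with $f(X)=X$ and $R(Y)=Y$. First place a single player in front of it. He maximizes $(f(X)-Y)h(X)$, and we may restrict $X$ to $[\max\{R(Y),X_M\},v]$. The maximum is positive, so it is not attained at $R(Y)$ or $v$. The endpoint $X_M>R(Y)$ occurs only in the empty case, where the right derivative is $Y\pi(X_M)/X_M^2>0$. So all maximizers are interior.

Each maximizer, together with the continuation equilibria, is an equilibrium. By 4, there is exactly one maximizer $R_1(Y)$. It is continuous in $Y$ by Berge's maximum theorem. The first-order condition is $f_1(R_1(Y))=Y$, where $f_1=f+Df$. Hence $R_1$ is injective. Since $Y\le R_1(Y)<v$, it is increasing, with range $(\beta_1,v)$ for some $\beta_1\ge X_M$. On this range the player's effort is $\phi=f-f_1>0$, and $\phi\to0$ at $v$.

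Now place $k$ simultaneous players in front instead, and let $f_k=f+kDf=f_1-(k-1)\phi$. Take $X\in(\beta_1,v)$ with $f_k(X)>0$. When outside effort is $f_k(X)$, it is an equilibrium for each of the $k$ players to exert $\phi(X)$, since each then faces the sum $f_1(X)$. The resulting total is $X$. By 4, $f_k$ is injective on the part of $(\beta_1,v)$ where it is positive.

We have $f_k\le f_1<v$, $f_k\to v$ at $v$, and $f_1\to0$ at $\beta_1$. So $f_k$ increases from $0$ to $v$ on some interval $(\beta_k,v)\subset(\beta_1,v)$. This proves the claim by induction on $T$.

\emph{Step 2: large sizes.} Write $z=v-X$ and $\gamma=\rho/\rho'$. Then $\delta=\gamma(z)\,d/dz$ does not depend on $v$, and $D=\delta/(1+m)$ with $m=\gamma(z)/(v-z)$. Fix $z_0\in(0,z_M)$. As $v\to\infty$, $m$ and each of its derivatives tend to zero uniformly on $[0,z_0]$. Therefore $D^jz\to\delta^jz$ uniformly there, for each $j$.

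Take the contest with $k\ge1$ periods of $N$ players each. Its function $f=v-(1+ND)^kz$ is positive for $z\in(0,z_0]$ when $v$ is large. By Step 1, $f'\ge0$ at $X=v-z_0$. Equivalently, $D(1+ND)^kz\ge0$ at $z_0$. Letting $v\to\infty$ gives $\delta(1+N\delta)^kz\ge0$. Dividing by $N^k$ and letting $N\to\infty$ gives $\delta^{k+1}z\ge0$. Also $z>0$ and $\delta z=\gamma>0$.

\emph{Step 3: the power series.} Bernstein's theorem \citep[Chapter IV]{W41} states that a nonnegative function on $(-\infty,\bar t)$ whose derivatives are all nonnegative equals $\int_{[0,\infty)}e^{st}\,d\nu(s)$ for a nonnegative measure $\nu$. By Step 2, it applies to $z$ as a function of $t=\log\rho$. So $z=\int\rho^s\,d\nu(s)$.

Suppose that $\nu$ is not concentrated on the integers, and let $k$ be the smallest integer with $\nu((k,k+1))>0$. Then
\[
z-\sum_{j=0}^k\nu(\{j\})\rho^j=\int_{(k,\infty)}\rho^s\,d\nu(s).
\]
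The left side is smooth in $\rho$ at zero, because $\rho'(0)>0$. The right side is $o(\rho^k)$ by dominated convergence. By Taylor's theorem it is therefore $O(\rho^{k+1})$. But $\int_{(k,k+1)}\rho^{s-k-1}\,d\nu(s)\to\infty$ as $\rho\downarrow0$, a contradiction. This proves 1.\qed

\subsection{Proof that Transitivity Is Needed (Proposition~\ref{P:trans})}

Network $G$ has $S_1=\ell+3$, $S_2=2\ell+1$, and no longer chains.

\paragraph{Part 1.}
By Theorem~\ref{T:char}, total effort $X_G$ in $G$ solves
\[
1=(1-X_G)\big[\ell+3+(2\ell+1)(2X_G-1)\big].
\]
It exceeds the simultaneous total $1-1/(\ell+3)$, so $\ell(1-X_G)\to1/3$.

Suppose that for infinitely many $\ell$, network $G'$ has an equilibrium with total $X\ge X_G$. Equilibrium payoffs are nonnegative, so $e=1-X\ge0$. Along a subsequence, $\ell e\to\lambda\in[0,1/3]$. I construct a profitable deviation.

Let $W$ be the equilibrium effort of the leaders and $a$ together, and let $s=1-\sqrt W$. A best response to the sum $y>0$ leads to the total $R(y)=\max\{\sqrt y,y\}$, whose slope is at least $1/2$. On the equilibrium path, $b$ and $c$ play the two-player sequential contest with outside effort $W$. Hence $W=X^2(2X-1)$, and
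\begin{equation}\label{E:limits}
\ell(1-W)\to4\lambda,\qquad \ell s\to2\lambda.
\end{equation}

Suppose that $b$ sees $a$ exceed his equilibrium effort by $d$, which may be negative. Player $b$ then expects the total $V=d+R(W+x_b)\ge d+\sqrt W+x_b/2$. If his optimal effort is positive, the left derivative of his payoff is nonnegative. Therefore
\begin{equation}\label{E:b}
x_b>0\quad\Longrightarrow\quad x_b\le2(1-V)\quad\Longrightarrow\quad d+x_b\le s.
\end{equation}
So $d+x_b\le s$ whenever $d\le s$, and $x_b=0$ whenever $d>s$.

One of the leaders, or $a$, exerts $x\ge W/(\ell+1)$. Let him reduce his effort by $\eta=1/(6\ell)$, and let $1-e'$ be the resulting total. I claim that
\begin{equation}\label{E:eprime}
e'\ge\min\left\{\frac{1-W-s+\eta}2,\ \frac{1-W+\eta}3\right\}.
\end{equation}

Suppose first that he is a leader, and let $d$ be the response of $a$. Player $c$ infers this response correctly, so the total is $R(W-\eta+d+x_b)$. If $d\le s$, the argument of $R$ is at most $W+s-\eta\le1$, and $\sqrt y\le(1+y)/2$ gives the first bound. If $d>s$, then $x_b=0$, and small changes in $x_a$ affect nobody's effort. The first-order conditions of $a$ and $c$ then give $d\le x_a=x_c=e'(1-e')\le e'$. So $1-e'\le W-\eta+2e'$, which is the second bound.

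Suppose next that he is $a$. Then $d=-\eta$ and $1-e'=V$. If $W+x_b\le1$, then $V\le-\eta+(1+W+x_b)/2$, and $x_b\le s+\eta$ gives the first bound. Otherwise $1-e'=W+x_b-\eta\le W-\eta+2e'$ by \eqref{E:b}, which is the second bound. This proves \eqref{E:eprime}.

By \eqref{E:limits} and \eqref{E:eprime},
\[
\liminf\ \frac{x-\eta}{x}\,\ell e'\ \ge\ \frac56\min\left\{\lambda+\frac1{12},\ \frac{4\lambda}3+\frac1{18}\right\}\ >\ \lambda,
\]
where the last inequality uses $\lambda\le1/3$. For large $\ell$ we thus have $(x-\eta)e'>xe$, and so $e'>e$. Hence $(x-\eta)e'/(1-e')>xe/(1-e)$. The deviation is profitable, a contradiction.

\paragraph{Part 2.}
Here $g_k=1-X$ for all $k$. In $G$, total effort solves $X=10(1-X)$, so it is $10/11$.

For $G'$, measure efforts in units of $1/10$. Each player then maximizes his effort times the margin $10-X$. Let $L$ be the sum of the leaders' efforts. Let each leader exert $2$, and let
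\[
\sigma_a=\min\{4,(6-L)^+\},\qquad \sigma_b=(4-x_a)^+,\qquad \sigma_c=\tfrac12\big(10-L-\sigma_a(L)-x_b\big)^+.
\]
Player $c$ best-responds by construction. Player $b$ expects $L=4$ and the margin $\min\{4-x_a-x_b/2,\ 6-x_a-x_b\}$, so $(4-x_a)^+$ is optimal. For player $a$ there are three cases.
\begin{enumerate}
\item If $2\le L\le6$, his margin is $\min\{6-L-x_a/2,\ 8-L-x_a\}$, so $6-L$ is optimal.
\item If $L<2$, it is $\min\{5-L/2-x_a/2,\ 7-L/2-x_a\}$, so the kink $x_a=4$ is optimal.
\item If $L>6$, it is negative because $x_a+x_b\ge4$, so zero is optimal.
\end{enumerate}
A leader who exerts $x\le4$ obtains the margin $(4-x)/2$, and larger efforts give a negative margin. So $2$ is optimal. The equilibrium efforts are $(2,2,2,2,1)$, and their total is $9/10$ in the original units.\qed

\begin{thebibliography}{99}

\bibitem[Anderson and Engers(1992)]{AE92}
Anderson, S.~P. and M.~Engers (1992). Stackelberg versus Cournot oligopoly equilibrium. \emph{International Journal of Industrial Organization} 10, 127--135.

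\bibitem[Chung(1996)]{C96}
Chung, T.-Y. (1996). Rent-seeking contest when the prize increases with aggregate efforts. \emph{Public Choice} 87, 55--66.

\bibitem[Daughety(1990)]{Da90}
Daughety, A.~F. (1990). Beneficial concentration. \emph{American Economic Review} 80, 1231--1237.

\bibitem[Dixit(1987)]{D87}
Dixit, A. (1987). Strategic behavior in contests. \emph{American Economic Review} 77, 891--898.

\bibitem[Fabinger and Weyl(2016)]{FW16}
Fabinger, M. and E.~G. Weyl (2016). Functional forms for tractable economic models and the cost structure of international trade. arXiv:1611.02270.

\bibitem[Glazer and Hassin(2000)]{GH00}
Glazer, A. and R.~Hassin (2000). Sequential rent seeking. \emph{Public Choice} 102, 219--228.

\bibitem[Hinnosaar(2019)]{H19}
Hinnosaar, T. (2019). Price setting on a network. arXiv:1904.06757.

\bibitem[Hinnosaar(2024)]{H24}
Hinnosaar, T. (2024). Optimal sequential contests. \emph{Theoretical Economics} 19, 207--244. arXiv:1802.04669.

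\bibitem[Kahana and Klunover(2018)]{KK18}
Kahana, N. and D.~Klunover (2018). Sequential lottery contests with multiple participants. \emph{Economics Letters} 163, 126--129.

\bibitem[Scott and Sokal(2005)]{SS05}
Scott, A.~D. and A.~D. Sokal (2005). The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma. \emph{Journal of Statistical Physics} 118, 1151--1261.

\bibitem[Shearer(1985)]{S85}
Shearer, J.~B. (1985). On a problem of Spencer. \emph{Combinatorica} 5, 241--245.

\bibitem[Simon and Zame(1990)]{SZ90}
Simon, L.~K. and W.~R. Zame (1990). Discontinuous games and endogenous sharing rules. \emph{Econometrica} 58, 861--872.

\bibitem[Widder(1941)]{W41}
Widder, D.~V. (1941). \emph{The Laplace Transform}. Princeton University Press.

\end{thebibliography}

\end{document}
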